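\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mM}{\mathcal M}
\newcommand{\mW}{\mathcal W}
\newcommand{\mX}{\mathcal X}
\renewcommand{\Re}{\mathrm{Re}\,}

\title{\Large\textbf{On the formation of small scales in a cavity\\ with a mirror moved by radiation pressure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

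\begin{document}
\maketitle

\noindent
\emph{Abstract}. We study the wave equation between a fixed mirror and a massive mirror
driven by the pressure of the wave. In three regimes, defined through two prime integrals,
we prove that every solution has unbounded $H^s$ norm for all $s>3/2$, with a polynomial
lower bound in time average. For a spring-mounted mirror we also construct exceptional
analytic time-periodic solutions, for an open and dense set of parameters.
These results concern two problems raised by Colanero and Chu in 2000.
The growth follows from an integral estimate along light rays, combined with a normal form
that gives a sign to the force on the mirror.

\medskip
\noindent
\emph{Keywords}. Radiation pressure, free boundary, growth of Sobolev norms, normal forms,
periodic solutions.

\noindent
\emph{MSC2020}: 35L05, 35R35, 35B40, 35B10, 37K45.

\bigskip
\noindent
\emph{Contents.}
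\ref{sec:intro} Introduction ---
\ref{sec:red} Reduction to the mirror ---
\ref{sec:small} Formation of small scales ---
\ref{sec:NF} Normal forms ---
\ref{sec:proof1} Proof of Theorem \ref{thm:main} ---
\ref{sec:proof2} Proof of Theorem \ref{thm:per}.

\section{Introduction}\label{sec:intro}

The subject of this paper is the long-time behaviour of the free boundary problem
\begin{equation}\label{cav}
\begin{cases}
\phi_{tt}-\phi_{xx}=0, \qquad 0<x<q(t),\\
\phi(t,0)=\phi(t,q(t))=0,\\
M\dfrac{d}{dt}\,m(\dot q)+V'(q)=\dfrac12\,(\phi_x^2-\phi_t^2)(t,q(t)).
\end{cases}
\end{equation}
A real field $\phi$ is trapped between a fixed mirror and a mirror of mass $M$, which moves
under a potential $V$ and the pressure of the field. The mirror is Newtonian, $m(v)=v$,
or relativistic, $m(v)=v/\sqrt{1-v^2}$. System \eqref{cav} is Hamiltonian, and it is the basic
model of cavity optomechanics, see Law \cite{Law}.

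If the motion of the mirror is prescribed and resonant, the field forms narrow pulses whose
energy grows exponentially \cite{Cooper,DDG,LP}. In \eqref{cav} there is no source of energy,
and a heavy mirror would be expected to act adiabatically.
In 2000 Colanero and Chu \cite{CC} integrated the system numerically, with a harmonic spring
and a normal mode as initial datum. They found that adiabaticity always breaks down and the
field develops narrow structures, after a time roughly proportional to $M$.
They left two problems open: to understand the evolution as $t\to\infty$, and to decide whether,
and for which parameters, periodic solutions exist.
To our knowledge there has been no rigorous result on either of them.

We prove that arbitrarily small scales are created, at a polynomial rate, by \emph{every}
solution in three regimes (Theorem \ref{thm:main}). For a heavy mirror the time scale of this
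process is exactly $M$. We also prove that analytic periodic solutions exist, outside these
regimes, for an open and dense set of springs (Theorem \ref{thm:per}).
We begin by fixing the setting.

\bigskip

Throughout, $V\in C^\infty([0,\infty))$, $\min V=0$, and $V(q)\to\infty$ as $q\to\infty$.
A \emph{solution} is a pair $(\phi,q)$ with $q\in C^2(\R)$, $q>0$, $|\dot q|<1$ and
$\phi\in C^1(\{0\le x\le q(t)\})$, the wave equation being understood in distributions.
We write $\nabla\phi=(\phi_t,\phi_x)$. Let $\kappa(v)=v^2/2$ in the Newtonian case and
$\kappa(v)=(1-v^2)^{-1/2}-1$ in the relativistic one. The quantities
\begin{equation}\label{EA}
E=M\kappa(\dot q)+V(q)+\frac12\int_0^q|\nabla\phi|^2\,dx,
\qquad
A=\int_0^q\max\{|\phi_t|,|\phi_x|\}\,dx
\end{equation}
are prime integrals. We always assume that the field is nonzero, that is $A>0$.
In the Newtonian case we also assume $E<M/2$, which keeps the mirror slower than light.
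Every compatible $C^1$ datum then has a unique global solution (Lemma \ref{lem:global}),
and $q(t)$ stays in the compact set
\[
Q(E,A):=\Big\{q>0:\ V(q)+\frac{A^2}{2q}\le E\Big\}.
\]
We measure small scales by the modulus of continuity
\[
\osc(t,r):=\max\big\{|\nabla\phi(t,x)-\nabla\phi(t,x')|:\ x,x'\in[0,q(t)],\ |x-x'|\le r\big\}
\]
and by the seminorms $[\nabla\phi(t)]_\alpha:=\sup_{r>0}r^{-\alpha}\osc(t,r)$, $0<\alpha\le1$.
If such a seminorm is finite at $t=0$, it is finite at all times.

\begin{theorem}\label{thm:main}
Let $(\phi,q)$ be a solution of \eqref{cav} satisfying one of the following conditions.
\begin{itemize}
\item[(i)] \emph{(Inward load.)} $V'>0$ on $Q(E,A)$.
\item[(ii)] \emph{(Heavy mirror.)} $M\ge M_0$, where the threshold $M_0$ depends only on $V,E,A$.
\item[(iii)] \emph{(Small data.)} $V$ vanishes only at a point $L>0$, with $V''(L)=M\Om^2$ and
$0<\Om L<\pi/2$. For some integer $k\ge1$ one has $l\Om L\notin\pi\Z$ for $l=1,\dots,k$
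(this is automatic for $k=2$), and
\[
E\le E_1,\qquad A^2\ge C_1E^{\frac{k+1}2},
\]
where the thresholds $E_1,C_1>0$ depend only on $V,M,k$.
\end{itemize}
Then there are $c,T_0>0$, which depend on the solution only through $E$ and $A$, such that
\begin{equation}\label{main osc}
\frac1T\int_{t_0}^{t_0+T}\osc\Big(t,\frac{T_0}{T}\Big)\,dt\ge c
\qquad\text{for all } t_0\in\R,\ T\ge T_0.
\end{equation}
Consequently, for $0<\alpha\le1$ and $\frac32<s<\frac52$,
\begin{equation}\label{main norms}
\frac1T\int_{t_0}^{t_0+T}[\nabla\phi(t)]_\alpha\,dt\ge c\Big(\frac T{T_0}\Big)^{\alpha},
\qquad
\frac1T\int_{t_0}^{t_0+T}\|\nabla\phi(t)\|_{H^{s-1}}\,dt\ge c_s\Big(\frac T{T_0}\Big)^{s-\frac32}
\end{equation}
with $c_s>0$. In case (ii), $c$ and $T_0/M$ depend only on $V,E,A$, and
\begin{equation}\label{upper}
[\nabla\phi(t)]_1\le Ce^{C|t|/M}\qquad\text{for all } t\in\R
\end{equation}
if $[\nabla\phi(0)]_1<\infty$, with $C$ depending only on $V,E,A$ and $[\nabla\phi(0)]_1$.
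\end{theorem}

In particular these solutions are unbounded in $H^s\times H^{s-1}$ for every $s>\frac32$.
Their gradients are not equicontinuous, so none of them is periodic, or almost periodic in $C^1$.
For the data considered in \cite{CC} we obtain the following statement.

\begin{corollary}\label{cor:modes}
Let $V(q)=\frac12k_0(q-L)^2$ with $k_0,L>0$, and take $q(0)=L$, $\dot q(0)=0$,
\[
\phi(0,x)=\varepsilon\cos\vartheta\,\sin\frac{n\pi x}{L},\qquad
\phi_t(0,x)=\varepsilon\,\frac{n\pi}L\,\sin\vartheta\,\sin\frac{n\pi x}L,
\]
with $\varepsilon>0$, $\vartheta\in\R$, and $n\geq 1$ an integer.
Then \eqref{main osc} and \eqref{main norms} hold for every amplitude if $M$ is large enough.
They hold for every $M>4k_0L^2/\pi^2$ if $\varepsilon n$ is small enough.
\end{corollary}

Our second theorem shows that some restriction on the data is necessary.

\begin{theorem}\label{thm:per}
Consider the Newtonian mirror with $V(q)=\frac12M\Om^2(q-L)^2$.
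Let $n$ be an odd prime, let $j\ge1$ be an integer not divisible by $n$, and let $\gamma=2\pi j/n$.
For every small $a>0$ there is a value
\[
\Om L=\gamma+\tfrac14a^2\sin2\gamma+O(a^3),
\]
continuous in $a$, for which \eqref{cav} has a real analytic, time-periodic solution with
$E\asymp a^2$ and $A^2\asymp a^n$ (at fixed $M,\Om$).
Hence such solutions exist for all $\Om L$ in an open and dense subset of $(0,\infty)$.
\end{theorem}

\begin{remark}[Range of condition (i)]
If $V'>0$ on $(0,\infty)$, as for a mirror under gravity or under a constant outer pressure,
then (i) is no restriction. For a relativistic mirror Theorem \ref{thm:main} then applies to all
solutions with nonzero field, of any size. For arbitrary $V$ and $M$, the minimum points of
$V+A^2/(2q)$ satisfy $V'=A^2/(2q^2)>0$, so (i) holds whenever $E$ is close to the minimum value.
\end{remark}

\begin{remark}[The threshold $s=\frac32$]
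Let $V'(q_*)=2\lambda^2>0$, and let $f$ be a $2q_*$-periodic triangular wave with slopes
$\pm\lambda$. Then $q\equiv q_*$, $\phi=f(t+x)-f(t-x)$ solves \eqref{cav}, the last equation holding
almost everywhere. This solution is periodic and bounded in $H^s\times H^{s-1}$ for every $s<\frac32$.
Thus Theorem \ref{thm:main} does not extend to these spaces.
\end{remark}

\begin{remark}[The exponent in condition (iii)]
Let $\gamma<\pi/2$ in Theorem \ref{thm:per}. For $\Om L$ near $\gamma$ one can take $k=n-1$ in (iii),
and the proof gives $E_1,C_1$ uniformly in $L$. The periodic solutions satisfy
$A^2\asymp E^{(k+1)/2}$. So, for these $k$ and locally uniform constants,
the exponent $(k+1)/2$ is optimal.
\end{remark}

\subsection{Strategy of the proof}

A first approach would be to approximate \eqref{cav} by an averaged system and to look for growth
there. This gives information on a finite time interval only. A second one would be to look for
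an attracting periodic light ray, as for a prescribed motion. But the exponential compression
of a fixed part of the wave is forbidden by the conservation of energy.
We use instead the fact that some light rays carry no energy at all.

The field is described by a function $\rho$ of one variable, transported by light rays.
At each reflection on the moving mirror $\rho$ is multiplied by the Doppler factor $e^{-2\theta}$,
where $\theta=\operatorname{artanh}\dot q$, while the measure $|\rho(u)|\,du$ is preserved.
We call this measure the \emph{weight}. The boundary conditions force $\rho$ to have a zero,
and the ray through a zero remains dark forever.

Consider a thin bundle of rays of weight $\mu$, and suppose that $V'>0$.
If the bundle is dark, the mirror accelerates inward during each of its reflections.
The rear of the bundle is then always compressed more than its front.
After about $1/\mu$ reflections this distortion becomes incompatible with darkness.
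So every bundle must, on average, be bright.
For the bundle adjacent to a dark ray, this means that $\rho$ passes from zero to a value of
order one within a distance $O(\mu)$. In Section \ref{sec:small} we turn this picture into an
estimate, by testing the equation of the mirror against a function of the weight and of the
number of reflections.

For a spring, $V'$ changes sign, and its oscillation can be much larger than the mean pressure.
However, the estimate only sees the force modulo coboundaries of the return map of the rays.
In Section \ref{sec:NF} we remove the oscillation by a normal form for this single scalar quantity.
The resonant terms are functions of the energy of the mirror, and they drop out.
What remains is an average of the pressure against a kernel, which is positive when $\Om L<\pi/2$.
All errors are controlled by the prime integrals, so the resulting inequality holds for all time.

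At a resonance of order $n$ the normal form has an obstruction, which can balance a weak field.
This produces the periodic solutions of Section \ref{sec:proof2}.
We show that the obstruction is nonzero by reducing it modulo the prime $n$.

\subsection{Equivalent models}

Most of the simulations in \cite{CC} use a field $\psi$ with $\psi_x=0$ at $x=0$,
$\psi_x+\dot q\psi_t=0$ at $x=q$, and force $\frac12(\psi_t^2-\psi_x^2)$.
Their data satisfy $\int_0^q\psi_t\,dx=0$. Under this condition the relations
$\phi_x=\psi_t$, $\phi_t=\psi_x$, $\phi(t,0)=0$ turn that problem into \eqref{cav},
and normal modes into normal modes. Our results therefore apply to it without change.

They also apply to radial waves $u$ in a three-dimensional ball of variable radius $q$, with
$u=0$ on the wall, as statements about $\phi=\sqrt{4\pi}\,|x|\,u$.
Indeed, the total force $2\pi q^2(u_r^2-u_t^2)$ on the wall is the right-hand side of \eqref{cav}.

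\subsection{Related literature and open questions}

The solution of the wave equation with a moving boundary by light rays is classical,
see Moore \cite{Moore}. For prescribed periodic motions, the long-time behaviour was analysed
through circle maps by Cooper \cite{Cooper}, Dittrich, Duclos and Gonzalez \cite{DDG},
and de la Llave and Petrov \cite{LP}. For the coupled system, \cite{CC} contains the step-by-step
construction that we use in Lemma \ref{lem:global}, and a heuristic explanation of the focusing
by the change of the velocity of the mirror during a reflection.
Recent numerical and approximate studies include \cite{Michel,LPS}.

The existence of unbounded Sobolev orbits for Hamiltonian equations on compact domains is a
question of Bourgain \cite{Bourgain}. Arbitrarily large finite growth for the cubic Schr\"odinger
equation on $\mathbb T^2$ was proved in \cite{CKSTT}. Unbounded orbits were obtained by
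Hani \cite{Hani} for related equations, by G\'erard and Grellier \cite{GG} for generic data of the
Szeg\H{o} equation, and recently by Chen \cite{Chen1,Chen2} for the half-wave equation and the
cubic Schr\"odinger equation itself. These results concern particular or Baire generic solutions.
Theorem \ref{thm:main} concerns all solutions on a level set of the prime integrals, with a uniform rate.

Our mechanism is closer to the creation of small scales by Lagrangian distortion in ideal fluids,
see \cite{Nad,MSY,AS}. The way we absorb derivatives of the cutoff is that of the test function
method \cite{MP}. Normalizing only the terms that enter an estimate, and checking that the resonant
ones do not contribute, is a technique from quasilinear normal forms, see Delort \cite{Delort}
and Baldi and Haus \cite{BH}.

Theorem \ref{thm:main} does not cover all that is suggested by the simulations in \cite{CC}.
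We do not treat normal modes when $\Om L\ge\pi/2$, nor large normal modes with a mirror of moderate
mass. We prove that the field varies by a fixed amount on arbitrarily short distances, but we do not
know whether its energy density is unbounded. It is also open whether the norms tend to infinity
without time averaging, and what their exact rate of growth is.

\section{Reduction to the mirror}\label{sec:red}

In this section we rewrite \eqref{cav} in terms of functions of time alone.

\subsection{Characteristic variables}

The functions $\phi_x\pm\phi_t$ are constant along characteristics, and they coincide at $x=0$.
Hence there is a continuous function $\rho$ such that
\begin{equation}\label{rho}
(\phi_x+\phi_t)(t,x)=2\rho(t+x),\qquad(\phi_x-\phi_t)(t,x)=2\rho(t-x).
\end{equation}
The field at time $t$ corresponds to the restriction of $\rho$ to $W(t):=[t-q(t),t+q(t)]$.
Put $v=\dot q$ and $\rho_\pm(t)=\rho(t\pm q(t))$. Since $\phi(t,q(t))=\int_{W(t)}\rho$,
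system \eqref{cav} is equivalent to $\int_{W(0)}\rho=0$ together with
\begin{gather}
(1+v)\rho_+=(1-v)\rho_-=:g,\label{refl}\\
Mm'(v)\dot v+V'(q)=p,\qquad p:=2\rho_+\rho_-=\frac{2g^2}{1-v^2}.\label{mirror}
\end{gather}
By \eqref{rho}, the two integrals in \eqref{EA}, including the factor $\frac12$, are $\int_{W(t)}\rho^2$ and
$\int_{W(t)}|\rho|$. By \eqref{refl}, their time derivatives are
\[
(1+v)\rho_+^2-(1-v)\rho_-^2=-vp,\qquad(1+v)|\rho_+|-(1-v)|\rho_-|=0.
\]
Since $\kappa'=vm'$, both $E$ and $A$ are conserved. The Cauchy--Schwarz inequality gives
$A^2\le2q\int_{W(t)}\rho^2$, so $q(t)\in Q(E,A)$. We denote by $q_->0$ and $q_+$ the minimum and
the maximum of $Q(E,A)$. Moreover $M\kappa(v)\le E$, whence
\begin{equation}\label{vstar}
|v|\le v_*<1,\qquad |v|\le\sqrt{2E/M},
\end{equation}
where $v_*$ depends only on $E/M$.

\begin{lemma}\label{lem:global}
Let $q_0>0$, $|v_0|<1$, $\phi_0\in C^1([0,q_0])$, $\phi_1\in C^0([0,q_0])$ satisfy
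\[
\phi_0(0)=\phi_0(q_0)=0,\qquad\phi_1(0)=\phi_1(q_0)+v_0\phi_0'(q_0)=0.
\]
Assume $A>0$, and $E<M/2$ in the Newtonian case. Then \eqref{cav} has a unique global solution
with $(q,\dot q,\phi,\phi_t)|_{t=0}=(q_0,v_0,\phi_0,\phi_1)$.
If $\nabla\phi(0)$ is H\"older continuous of exponent $\alpha\in(0,1]$, so is $\nabla\phi(t)$.
If $\phi_0,\phi_1\in C_c^\infty(0,q_0)$, the solution is $C^\infty$.
\end{lemma}

\begin{proof}
The data determine $\rho$ on $[-q_0,q_0]$. With $u=t-q(t)$ as independent variable,
\eqref{mirror} becomes
\[
\frac{dq}{du}=\frac v{1-v},\qquad
Mm'(v)\frac{dv}{du}=\frac{2\rho(u)^2}{1+v}-\frac{V'(q)}{1-v}.
\]
This system is continuous in $u$ and smooth in $(q,v)$, so it has a unique local solution starting
at $u=-q_0$. Equation \eqref{refl} then defines $\rho$ to the right of $q_0$, and the extension is
continuous by the compatibility condition. The conservation laws keep $(q,v)$ in a compact subset
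of $(0,\infty)\times(-1,1)$. The solution therefore reaches $u=q_0$, at a time $t\ge2q_-$, and we iterate.
Negative times are obtained by time reversal.

At each step $v$ has one more derivative than $\rho$, so \eqref{refl} preserves the regularity
of $\rho$. H\"older continuity passes through the junctions because $\rho$ is continuous.
For data in $C_c^\infty$, $\rho$ vanishes near the junctions.
\end{proof}

\subsection{The return map}

A light ray that leaves the moving mirror at time $t$ returns to it at the time $t^+=R(t)$ defined by
\[
t^+-q(t^+)=t+q(t).
\]
The map $R$ is an increasing diffeomorphism of $\R$, and
\begin{equation}\label{R}
t^+-t=q(t)+q(t^+)\le2q_+,\qquad R'(t)=\frac{1+v(t)}{1-v(t^+)}.
\end{equation}
The substitution $u=s-q(s)$ maps $[t,t^+]$ onto $W(t)$ and $g\,ds$ to $\rho\,du$. Therefore
\begin{equation}\label{g}
\int_t^{t^+}g=0,\qquad\int_t^{t^+}|g|=A,\qquad\frac{A^2}{2q_+}\le\int_t^{t^+}g^2\le2E.
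\end{equation}
Let $\theta=\operatorname{artanh}v$ and $\beta(v)=1/((1-v^2)m'(v))=1+O(v^2)$.
Since $\rho_+=\rho_-\circ R$, equations \eqref{refl} and \eqref{mirror} read
\begin{equation}\label{sys}
\rho_-\circ R=e^{-2\theta}\rho_-,\qquad
\dot\theta=B-D,\qquad
B:=\frac{\beta(v)p}M,\quad D:=\frac{\beta(v)V'(q)}M.
\end{equation}

\section{Formation of small scales}\label{sec:small}

We show that \eqref{main osc} holds as soon as $D$ is positive up to a coboundary.

\begin{proposition}\label{prop:small}
Let $(\phi,q)$ be a solution. Suppose that there are $\delta\in(0,1]$, $K\ge1$ and a continuous
function $\Phi:\R\to\R$ such that, at all times,
\begin{equation}\label{load}
D+R'\,\Phi\circ R-\Phi\ge\delta,\qquad|\Phi|\le K,\qquad B\le K\delta g^2.
\end{equation}
Then \eqref{main osc} holds with $T_0=C/\delta$, where $c,C>0$ depend only on $K,E,A,q_+,v_*$.
\end{proposition}

In this section all constants $c,C$ depend only on these five quantities.
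We first construct the test function.
Fix a time $\tau$ with $g(\tau)=0$, and an integer $N\ge2$ such that
\[
\mu:=\frac1{\delta N}\le\frac A2.
\]
Let $y(t)=\int_\tau^t|g|$. By \eqref{g}, $y\circ R=y+A$. Choose $\tau'\in(\tau,\tau^+)$ with
$y(\tau')=\mu$, and put
\[
\tau_n=R^n(\tau),\qquad\tau_n'=R^n(\tau'),\qquad I_n=[\tau_n,\tau_n'],\qquad h_n=\max_{I_n}|\rho_-|.
\]
By \eqref{R}, \eqref{g} and \eqref{sys},
\begin{equation}\label{In}
\rho_-(\tau_n)=0,\qquad\int_{I_n}|g|=\mu,\qquad\int_{I_n}(1+g^2)\le C.
\end{equation}
Let $\chi(\xi)=\xi^2(1-\xi)^2$ on $[0,1]$, and $\chi=0$ elsewhere. Then $\chi\in C^1(\R)$,
$|\chi'|\le2\sqrt\chi$, and $\chi'$ is $2$-Lipschitz. Define
\[
\chi_n(t)=\chi\Big(\frac{y(t)-nA}\mu\Big),\qquad\omega_n=\chi\Big(\frac nN\Big),\qquad
\psi=\sum_{n=1}^{N-1}\omega_n\chi_n.
\]
Each $\chi_n$ is $C^1$ and supported in $I_n$. One has $\omega_0=\omega_N=0$ and
\begin{equation}\label{chi}
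\chi_{n+1}\circ R=\chi_n,\qquad
|\dot\chi_n|\le\frac2\mu\sqrt{\chi_n}\,|g|,\qquad
|\omega_n-\omega_{n-1}|\le\frac{2\sqrt{\omega_n}}N+\frac1{N^2}.
\end{equation}

\begin{lemma}\label{lem:bright}
Under assumption \eqref{load}, one has $\frac1N\sum_{n=1}^Nh_n\ge c_0$, where $c_0>0$ depends only
on $K,E,A,q_+,v_*$.
\end{lemma}

\begin{proof}
Let
\[
X=\delta\int_\R\psi g^2\,dt,\qquad Y=\delta\int_\R\psi\,dt.
\]
Since $\int\chi_n|g|\,dt=\mu\int_0^1\chi$ and $\sum\omega_n\ge cN$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{XY}
XY\ge\Big(\delta\int\psi|g|\,dt\Big)^2\ge c(\delta N\mu)^2=c.
\end{equation}
We now bound $Y$ in terms of $X$. Multiply the first inequality in \eqref{load} by $\psi$,
integrate, and use $D=B-\dot\theta$. This gives
\begin{equation}\label{three}
Y\le\int\psi B\,dt+\int(\psi\circ R^{-1}-\psi)\Phi\,dt+\int\dot\psi\,\theta\,dt.
\end{equation}
The first term is at most $KX$.

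For the second term, $\psi\circ R^{-1}-\psi=\sum_{n=1}^N(\omega_{n-1}-\omega_n)\chi_n$.
By \eqref{chi} and Young's inequality, $K|\omega_n-\omega_{n-1}|\le\frac12\delta\omega_n+C/(\delta N^2)$.
Hence, by \eqref{In}, the second term is at most $\frac12Y+C\mu\le\frac12Y+C$.

For the third term, let $\ell=\log|\rho_-|$ on the $R$-invariant set $\{g\ne0\}$, and $\ell=0$ elsewhere.
On that set $2\theta=\ell-\ell\circ R$ by \eqref{sys}, and outside it $\dot\chi_n=0$. Moreover
\[
|g\ell|\le C|g|^{1/2}(1+g^2)^{1/2},
\]
so $\dot\chi_n\ell$ is bounded. Since $\dot\chi_n=R'\,\dot\chi_{n+1}\circ R$, a change of variable gives
$\int\dot\chi_n\,\ell\circ R\,dt=\int\dot\chi_{n+1}\ell\,dt$. Summing by parts,
\begin{equation}\label{parts}
2\int\dot\psi\,\theta\,dt=\sum_{n=1}^N(\omega_n-\omega_{n-1})\int\dot\chi_n\ell\,dt.
\end{equation}
Put $Z_n=\int\chi_n(1+g^2)\,dt$. Then $Z_n\le C$ and $\sum\omega_nZ_n=(X+Y)/\delta$.
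By \eqref{chi} and \eqref{In},
\[
\Big|\int\dot\chi_n\ell\,dt\Big|
\le\frac C\mu\Big(\int_{I_n}|g|\Big)^{1/2}Z_n^{1/2}=C\mu^{-1/2}Z_n^{1/2}.
\]
Therefore \eqref{parts} is bounded in absolute value by
\[
\frac C{N\sqrt\mu}\sum_{n=1}^N(\omega_nZ_n)^{1/2}+\frac C{N\sqrt\mu}
\le C\Big(\frac{X+Y}{\delta N\mu}\Big)^{1/2}+C\Big(\frac\delta N\Big)^{1/2}
\le C(X+Y)^{1/2}+C.
\]

Thus \eqref{three} gives $\frac12Y\le KX+C(X+Y)^{1/2}+C$, and so $Y\le C(X+1)$.
With \eqref{XY} we get $X(X+1)\ge c$, and hence $X\ge c$ with a smaller constant.
Finally $|g|\le2h_n$ on $I_n$, so $X\le2\delta\mu\sum h_n=\frac2N\sum h_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Given $t_0$, the first identity in \eqref{g} provides a zero $\tau\in[t_0,t_0^+]$ of $g$.
Take $N=\lfloor T/(2q_+)\rfloor-1$. If $T\ge C/\delta$ with $C$ large, then $N\ge T/(4q_+)$,
$N\ge2$ and $\mu\le A/2$. Also $[\tau,\tau_N]\subset[t_0,t_0+T]$.

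The intervals $J_n=[\tau'_{n-1},\tau_n]$, $n=1,\dots,N$, are disjoint and contained in $[\tau,\tau_N]$.
Since $\int_{J_n}|g|=A-\mu\ge A/2$, \eqref{g} and the Cauchy--Schwarz inequality give $|J_n|\ge A^2/(8E)$.

Let $[u_n,u_n']$ be the image of $I_n$ under $t\mapsto t-q(t)$. Then $\rho(u_n)=0$ and
$\int_{u_n}^{u_n'}|\rho|=\mu$. For $t\in J_n$ one has
\[
t-q(t)\le u_n,\qquad t+q(t)\ge\tau_{n-1}'+q(\tau_{n-1}')=u_n',
\]
so $[u_n,u_n']\subset W(t)$. By \eqref{rho}, the values of $\rho$ at two points of $W(t)$ at distance
at most $r$ differ by at most $2\,\osc(t,r)$. (If the points lie on opposite sides of $t$,
compare both values with $\rho(t)$.)

Let $u\in[u_n,u_n']$ satisfy $|\rho(u)|=h_n$. If $u-u_n\le r$, then $h_n\le2\,\osc(t,r)$.
Otherwise $[u-r,u]\subset[u_n,u_n']$, and $\mu\ge r(h_n-2\,\osc(t,r))$. In both cases
\[
h_n\le2\,\osc(t,r)+\frac\mu r\qquad\text{for all }t\in J_n,\ r>0.
\]
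We choose $r=2\mu/c_0$. By Lemma \ref{lem:bright}, $\sum_n\min_{t\in J_n}\osc(t,r)\ge c_0N/4$. Hence
\[
\int_{t_0}^{t_0+T}\osc(t,r)\,dt\ge\frac{A^2}{8E}\,\frac{c_0N}4\ge cT.
\]
Since $r\le8q_+/(c_0\delta T)$ and $\osc$ is nondecreasing in $r$, \eqref{main osc} follows.
\end{proof}

\section{Normal forms}\label{sec:NF}

We now construct the function $\Phi$ of \eqref{load} when $V'$ changes sign.

\subsection{The heavy mirror}

In this subsection $M\ge\max\{1,8E\}$, so that $|v|\le\frac12$, and all constants depend only on $V,E,A$.
By \eqref{vstar}, $v$ and $\theta$ are $O(M^{-1/2})$. By \eqref{g} and \eqref{sys},
\begin{equation}\label{Bint}
\frac cM\le\int_t^{t^+}B\le\frac CM,\qquad|D|\le\frac CM.
\end{equation}
Thus $v$ varies only by $O(M^{-1})$ on $[t,t^+]$. Let $\bar v$ be its mean value on this interval.
By \eqref{R}, $q(t^+)-q(t)=\bar v\,(q(t)+q(t^+))$, and therefore
\begin{equation}\label{adiab}
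R'(t)\frac{q(t)}{q(t^+)}=\frac{1+v(t)}{1+\bar v}\cdot\frac{1-\bar v}{1-v(t^+)}=1+O(M^{-1}).
\end{equation}

\begin{lemma}\label{lem:heavy}
There is $M_0=M_0(V,E,A)$ such that, for $M\ge M_0$, \eqref{load} holds with $\Phi=\theta/(2q)$,
$\delta=c/M$, and $K$ independent of $M$.
\end{lemma}

\begin{proof}
Since $\theta(t^+)-\theta(t)=\int_t^{t^+}(B-D)$, the value of $D+R'\Phi\circ R-\Phi$ at $t$ is
\[
\frac1{2q(t)}\int_t^{t^+}B
+\Big(D(t)-\frac1{2q(t)}\int_t^{t^+}D\Big)
+\frac{\theta(t^+)}{2q(t)}\Big(R'(t)\frac{q(t)}{q(t^+)}-1\Big).
\]
The first term is at least $c/M$ by \eqref{Bint}. The second is $O(M^{-3/2})$, because
$t^+-t=2q(t)+O(M^{-1/2})$ and $D=M^{-1}V'(q(t))+O(M^{-3/2})$ on $[t,t^+]$.
The third is $O(M^{-3/2})$ by \eqref{adiab}. Finally, $|\Phi|\le C$ and $B\le Cg^2/M$.
\end{proof}

The same identity shows that no small scales appear before times of order $M$.

\begin{lemma}\label{lem:upper}
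If $M\ge M_0$ and $[\nabla\phi(0)]_1<\infty$, then \eqref{upper} holds.
\end{lemma}

\begin{proof}
Here constants may also depend on $[\nabla\phi(0)]_1$. On $[0,R(0)]$ the function $\rho_-$ is
bounded and Lipschitz, with constants at most $C$. On this interval let
$\Theta_n=\sum_{l=0}^{n-1}\theta\circ R^l$. By \eqref{R} and \eqref{sys},
\[
\rho_-\circ R^n=e^{-2\Theta_n}\rho_-,\qquad(R^n)'=e^{2\Theta_n}\frac{1-v}{1-v\circ R^n}.
\]
By \eqref{adiab}, the functions $(R^n)'$, $1/(R^n)'$ and $e^{\pm2\Theta_n}$ are at most $Ce^{Cn/M}$.
Hence $|\rho_-\circ R^n|\le Ce^{Cn/M}$, then $|\dot\theta\circ R^n|\le CM^{-1}e^{Cn/M}$, and finally
$|\dot\Theta_n|\le CnM^{-1}e^{Cn/M}$. It follows that $\rho_-$ has Lipschitz constant at most
$Ce^{Cn/M}$ on $[R^n(0),R^{n+1}(0)]$. Since $R^n(0)\ge2nq_-$, \eqref{rho} gives \eqref{upper} for $t\ge0$.
Time reversal gives it for $t\le0$.
\end{proof}

\subsection{Small oscillations}

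Let $V,L,\Om,k$ be as in condition (iii). In this subsection constants depend only on $V,M,k$.
In the complex variable $z=v+i\Om(q-L)$, equation \eqref{mirror} becomes
\begin{equation}\label{z}
\dot z=\mX(z)+\frac p{Mm'(v)},\qquad\mX(z)=i\Om z+O(|z|^2),
\end{equation}
where $\mX$ is the smooth vector field of the mirror without radiation.
We also write $\mX F$ for the derivative of a function $F$ along $\mX$.
We regard $q,v,\theta,D$ and $\mE:=M\kappa(v)+V(q)$ as functions of $z$. Then
\[
\mX\theta=-D,\qquad\mX\mE=0,\qquad\theta=\Re z+O(|z|^3),\qquad\mE=\tfrac12M|z|^2+O(|z|^3).
\]
For small $E$, every solution satisfies $|z(t)|\le C\sqrt E$ at all times.

Let $\varphi^s$ be the flow of $\mX$. By the implicit function theorem, the equation
$\tau=q(z)+q(\varphi^\tau z)$ defines a smooth return time $\tau(z)=2L+O(|z|)$. Put
\[
S(z)=\varphi^{\tau(z)}z=e^{2i\Om L}z+O(|z|^2),\qquad J(z)=\frac{1+v(z)}{1-v(S(z))}.
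\]
Differentiating the equation for $\tau$ along the flow gives $1+\mX\tau=J$. Hence, for every smooth $F$,
\begin{equation}\label{chain}
\mX(F\circ S)=J\,(\mX F)\circ S.
\end{equation}

\begin{lemma}\label{lem:homo}
There is a smooth real function $\Phi_0$ near $z=0$ such that
\begin{equation}\label{homo}
D+J\,\Phi_0\circ S-\Phi_0=O(|z|^{k+1}),\qquad
\Phi_0(z)=\frac{\Om\,\Re(e^{-i\Om L}z)}{2\sin\Om L}+O(|z|^2).
\end{equation}
\end{lemma}

\begin{proof}
We first find a real-valued polynomial $G(z,\bar z)$ and a real polynomial $H$ such that
\begin{equation}\label{homo0}
\theta+G\circ S-G-H(\mE)=O(|z|^{k+1}).
\end{equation}
Start from $G=H=0$. Suppose that the left-hand side equals
$\sum_{a+b=d}F_{ab}z^a\bar z^b+O(|z|^{d+1})$ for some $1\le d\le k$. Add to $G$ the real-valued polynomial
\[
\sum_{a+b=d,\ a\ne b}\frac{F_{ab}}{1-e^{2i(a-b)\Om L}}\,z^a\bar z^b,
\]
whose denominators are nonzero by assumption. If $d=2a$ is even, also add $F_{aa}(2\mE/M)^a$ to $H(\mE)$.
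This removes the terms of degree $d$, and otherwise changes only terms of higher degree.
After $k$ steps we obtain \eqref{homo0}.

Now apply $\mX$ to \eqref{homo0}. The order of the remainder is preserved, because $\mX(0)=0$.
The resonant term $H(\mE)$ disappears. By \eqref{chain}, $\Phi_0:=-\mX G$ satisfies the first
identity in \eqref{homo}. The linear part of $G$ is
\[
\Re\frac z{1-e^{2i\Om L}}=\Re\frac{ie^{-i\Om L}z}{2\sin\Om L},
\]
which gives the second one.
\end{proof}

\begin{lemma}\label{lem:smalldata}
There are $E_1,C_1>0$ such that, if $E\le E_1$ and $A^2\ge C_1E^{(k+1)/2}$, the function
$\Phi(t)=\Phi_0(z(t))$ satisfies $D+R'\Phi\circ R-\Phi\ge cA^2$ at all times.
\end{lemma}

\begin{proof}
Fix $t$, write $z_t=z(t)$, and let $\Pi=\int_t^{t^+}p$. By \eqref{g}, $cA^2\le\Pi\le CE$.
We compare $z(s)$ with the free motion $\tilde z(s)=\varphi^{s-t}z_t$. Both are $O(\sqrt E)$.
By \eqref{z} and Gronwall's inequality, $|z-\tilde z|\le C\Pi$ on $[t,t^+]$.
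Duhamel's formula then gives
\[
z(t^+)-\tilde z(t^+)=\Delta+O(\sqrt E\,\Pi),\qquad
\Delta:=\frac1M\int_t^{t^+}e^{i\Om(t^+-s)}p(s)\,ds=O(\Pi).
\]
The function $s\mapsto s-q(\tilde z(s))$ has derivative at least $\frac12$.
It equals $t+q(t)$ at $s=t+\tau(z_t)$, and $t+q(t)+O(\Pi)$ at $s=t^+$.
So these two times differ by $O(\Pi)$. Since $\dot{\tilde z}=O(\sqrt E)$, we obtain
\[
z(t^+)=S(z_t)+\Delta+O(\sqrt E\,\Pi),\qquad R'(t)=J(z_t)+O(\Pi).
\]
We insert these expansions in $R'\Phi\circ R$, and use $J=1+O(\sqrt E)$ and \eqref{homo}. The result is
\begin{align*}
(D+R'\Phi\circ R-\Phi)(t)
={}&\frac{\Om}{2M\sin\Om L}\int_t^{t^+}\cos\big(\Om(t^+-s-L)\big)\,p(s)\,ds\\
&+O(\sqrt E\,\Pi)+O\big(E^{\frac{k+1}2}\big).
\end{align*}
In the integral $|t^+-s-L|\le L+O(\sqrt E)$. Since $\Om L<\pi/2$, the cosine is bounded below by a
positive constant for small $E$. As $p\ge0$, the right-hand side is at least
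$(c-C\sqrt E)\Pi-CE^{(k+1)/2}$. We conclude by taking $E_1$ small and $C_1$ large.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check \eqref{load} in each case.
In case (i), $D=\beta(v)V'(q)/M$ has a positive lower bound on $Q(E,A)\times[-v_*,v_*]$, and we take $\Phi=0$.
In case (iii) we take $\Phi$ from Lemma \ref{lem:smalldata}.
In both cases the first inequality in \eqref{load} holds for some $\delta\in(0,1]$.
The other two hold for $K$ large, by \eqref{mirror} and \eqref{vstar}.
The numbers $\delta,K$ depend on the solution only through $E$ and $A$.
In case (ii), Lemma \ref{lem:heavy} gives \eqref{load} with $\delta=c/M$, while $K$, $q_+$ and
$v_*=\frac12$ do not depend on $M$.

Proposition \ref{prop:small} now gives \eqref{main osc}, with the stated dependence of the constants.
The first bound in \eqref{main norms} follows from $\osc(t,r)\le r^\alpha[\nabla\phi(t)]_\alpha$.
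The second follows from the embedding $H^{s-1}(0,q)\subset C^{s-3/2}([0,q])$, which is uniform for
$q\in[q_-,q_+]$. Estimate \eqref{upper} is Lemma \ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:modes}]
The data satisfy the compatibility conditions of Lemma \ref{lem:global}, and
$\rho(u)=\frac{\varepsilon n\pi}{2L}\cos(\frac{n\pi u}L-\vartheta)$ on $[-L,L]$. Hence
\[
E=\frac{(\varepsilon n\pi)^2}{4L},\qquad A^2=\frac{16L}{\pi^2}\,E.
\]
These numbers do not depend on $M$, so (ii) holds for large $M$.
If $M>4k_0L^2/\pi^2$, then $\Om L<\pi/2$, and (iii) holds with $k=2$ for small $E$.
\end{proof}

\section{Proof of Theorem \ref{thm:per}}\label{sec:proof2}

Multiplying $t,x,q,L$ by $\Om$ and $\phi$ by $\sqrt{\Om/M}$, we may assume $M=\Om=1$.
We look for a parametrization of the trajectory of the mirror in which the return map is the
translation by $2\gamma$. Define
\[
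\mM h(\sigma)=\frac{h(\sigma+\gamma)+h(\sigma-\gamma)}2,\qquad
\mD h(\sigma)=\frac{h(\sigma+\gamma)-h(\sigma-\gamma)}2.
\]
These operators multiply $e^{ik\sigma}$ by $\cos k\gamma$ and $i\sin k\gamma$ respectively.
Note that $\sin k\gamma=0$ if and only if $n$ divides $k$.
Let $U(\sigma)=\nu\sigma+h(\sigma)$, with $\nu$ near $1$ and $h$ small, odd and $2\pi$-periodic. We set
\begin{equation}\label{ansatz}
t=\nu\sigma+\mM h,\qquad q=\nu\gamma+\mD h,\qquad\rho(U(\sigma))\,U'(\sigma)=w(\sigma).
\end{equation}
Then $t\pm q=U(\sigma\pm\gamma)$ and $(1\pm v)\rho_\pm=w(\sigma\pm\gamma)/t'(\sigma)$.

Suppose that
\begin{equation}\label{anti}
w(\sigma+2\pi/n)=-w(\sigma).
\end{equation}
Then $w(\sigma\pm\gamma)=(-1)^jw(\sigma)$, so \eqref{refl} holds. Also
$\int_{W(t)}\rho=\int_{\sigma-\gamma}^{\sigma+\gamma}w=0$.
The function $P=2w^2$ has period $2\pi/n$, and \eqref{mirror} becomes
\begin{equation}\label{per}
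\Big(\frac1{t'}\pa_\sigma\Big)^2q+q-L=\frac{P(\sigma)}{U'(\sigma+\gamma)\,U'(\sigma-\gamma)}.
\end{equation}
We first solve \eqref{per} with $P$ as an unknown. We then adjust the mean value of $P$ so that
$P/2$ has an analytic square root satisfying \eqref{anti}.

Let $\mW^r$ be the Banach algebra of real $2\pi$-periodic functions with
$\sum_k(1+|k|)^re^{|k|}|u_k|<\infty$, where $u_k$ are the Fourier coefficients.
As in bifurcation from a simple eigenvalue \cite{CR}, we put
\begin{equation}\label{unknowns}
h=a(\sin\sigma+\eta),\qquad P=a\tilde P+a^nb,\qquad L=\nu\gamma-a\lambda.
\end{equation}
Here $a,b$ are real parameters. The function $\eta\in\mW^2$ is odd and has no harmonics in
$\{\pm1\}\cup n\Z$. The function $\tilde P\in\mW^0$ is even and has only harmonics in $n\Z\setminus\{0\}$.

\begin{lemma}\label{lem:IFT}
For $b$ in any given compact interval and $|a|$ small, equation \eqref{per} has a solution
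$(\eta,\tilde P,\nu,\lambda)$ that is analytic in $(a,b)$ and equals $(0,0,1,0)$ at $a=0$.
The Taylor coefficients of $a^d$ in $h$ and $P$ are trigonometric polynomials of degree at most $d$.
In particular, for some real $c_*$,
\begin{equation}\label{Pexp}
P=a^n(b+c_*\cos n\sigma)+O(a^{n+1})\quad\text{in }\mW^0.
\end{equation}
\end{lemma}

\begin{proof}
After division by $a$, \eqref{per} is an analytic equation with values in the even functions of $\mW^0$.
At $a=0$ it reads
\[
(\nu^{-2}\pa_\sigma^2+1)\mD(\sin\sigma+\eta)+\lambda-\nu^{-2}\tilde P=0,
\]
and $(0,0,1,0)$ is a solution for every $b$. The linearization at this point is
\[
(\hat\eta,\hat P,\hat\nu,\hat\lambda)\mapsto
(\pa_\sigma^2+1)\mD\hat\eta-\hat P+2\hat\nu\sin\gamma\,\cos\sigma+\hat\lambda.
\]
The four terms have complementary Fourier supports, and $|\sin k\gamma|\ge\sin(\pi/n)$ for $k\notin n\Z$.
So this map is an isomorphism, and the analytic implicit function theorem applies.

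Let $h^{(d)},P^{(d)}$ be the coefficients of $a^d$. One has $h^{(1)}=\sin\sigma$ and $P^{(1)}=0$.
For $d\ge2$, the terms of order $a^d$ in \eqref{per} express $(\pa_\sigma^2+1)\mD h^{(d)}-P^{(d)}$
as a linear combination of products of translates and derivatives of earlier coefficients,
of total order at most $d$. By induction this is a trigonometric polynomial of degree at most $d$.
The Fourier supports of $h^{(d)}$ and $P^{(d)}$ are disjoint, and $(1-k^2)\sin k\gamma\neq0$ on the first one.
Hence both have degree at most $d$.
Since $P$ is even, has mean value $a^nb$, and has only harmonics in $n\Z$, \eqref{Pexp} follows.
\end{proof}

\begin{lemma}\label{lem:c}
The coefficient $c_*$ is nonzero and does not depend on $b$.
\end{lemma}

\begin{proof}
Consider series $u=\sum_da^du^{(d)}(\sigma)$ in which $u^{(d)}$ has degree at most $d$.
Let $[u]$ be the formal power series in $s$ whose $d$-th coefficient is the coefficient of
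$e^{id\sigma}$ in $u^{(d)}$. The map $u\mapsto[u]$ is linear and multiplicative. It satisfies
$[\pa_\sigma u]=is\pa_s[u]$, $[\nu]=1$ and $[L]=\gamma$. Put
\[
\xi=[q-L]=[\mD h]=\sum_{k\ge1}\xi_ks^k,\qquad
\Theta=i[\mM h]=\sum_{k\notin n\Z}\cot(k\gamma)\,\xi_ks^k.
\]
Then $\xi_1=\frac12\sin\gamma$, $\xi_n=0$, and $[t']=1+s\Theta'$.
With $\Lambda=(1+s\Theta')^{-1}s\pa_s$, equations \eqref{per} and \eqref{Pexp} give
\[
(1-\Lambda^2)\xi=\tfrac12c_*s^n+O(s^{n+1}).
\]
The series $\zeta=\xi_1se^\Theta=\sum\zeta_ks^k$ satisfies $\Lambda\zeta=\zeta$ and $\xi-\zeta=O(s^2)$.
Since $(1-\Lambda^2)s^k=(1-k^2)s^k+O(s^{k+1})$, it follows that
\[
\xi_k=\zeta_k\quad\text{for }k<n,\qquad c_*=2(n^2-1)\zeta_n.
\]
Since $n$ is odd, $\cot\gamma\ne0$, and we can write $\zeta_k=\xi_1^k(\cot\gamma)^{k-1}Y_k$.
The identity $s\zeta'=(1+s\Theta')\zeta$ becomes
\begin{equation}\label{rec}
Y_1=1,\qquad(k-1)Y_k=\sum_{l=1}^{k-1}l\,r_l\,Y_lY_{k-l}\quad(2\le k\le n),
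\end{equation}
where, with $\omega=e^{2i\gamma}$,
\[
r_l=\frac{\cot l\gamma}{\cot\gamma}=\frac{\omega^l+1}{(\omega+1)(1+\omega+\dots+\omega^{l-1})}.
\]
This recursion does not involve $b$. It remains to prove that $Y_n\ne0$.

The number $\omega$ is a primitive $n$-th root of unity. As $n$ is prime, its minimal polynomial is
$1+x+\dots+x^{n-1}$, whose value at $1$ is $n$. Hence there is a ring homomorphism
$\Z[\omega]\to\Z/n\Z$ that sends $\omega$ to $1$. It extends to the ring of fractions whose
denominators have nonzero image. For $1\le l\le n-1$, $r_l$ belongs to this ring, and $l\,r_l$ has image $1$.
The factors $k-1$ in \eqref{rec} are invertible modulo $n$.
By induction, $Y_k$ belongs to the ring and has image $1$ for every $k\le n$. In particular $Y_n\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
Choose $\sigma_*\in\{0,\pi/n\}$ with $c_*\cos n\sigma_*=-|c_*|$.
The function $a^{-n}P(\sigma_*)$ is analytic in $(a,b)$ and equals $b-|c_*|$ at $a=0$.
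Thus there is an analytic function $b(a)$, with $b(0)=|c_*|$, for which $P(\sigma_*)=0$.
Since $P$ is even and $2\pi/n$-periodic, also $P'(\sigma_*)=0$.
By \eqref{Pexp}, $a^{-n}P$ converges in $C^2$ to $|c_*|(1-\cos n(\sigma-\sigma_*))$ as $a\to0$.
Therefore, by Lemma \ref{lem:c}, for small $a>0$ the function $P$ has zeros of order exactly two at the points
$\sigma_*+2\pi\Z/n$, and it is positive elsewhere.

Let $w=\pm\sqrt{P/2}$, with a change of sign at each zero. Then $w$ is real analytic and satisfies
\eqref{anti}. Formulas \eqref{ansatz} define an analytic solution of \eqref{cav}, of period $4\pi\nu$.
It satisfies
\[
q-L=a\sin\gamma\cos\sigma+O(a^2),\qquad
E=\tfrac12a^2\sin^2\gamma+O(a^3),\qquad
A=\int_{-\gamma}^\gamma|w|\asymp a^{n/2}.
\]

It remains to expand $L$. The functions $q$ and $p$ have period $2\pi\nu$ in $t$, and $\ddot q+q-L=p$.
Multiplying by $\cos(t/\nu)=\cos\sigma+O(a)$ and integrating over a period, we get
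\[
(1-\nu^{-2})\big(\pi a\sin\gamma+O(a^2)\big)
=a^n\int_0^{2\pi}(b+c_*\cos n\sigma)\cos\sigma\,d\sigma+O(a^{n+1})=O(a^{n+1}).
\]
Hence $\nu=1+O(a^n)$. Integrating the same equation without the multiplier gives
\[
O(a^n)=\int_0^{2\pi}(\nu\gamma-L+\mD h)(\nu+\mM h')\,d\sigma
=2\pi\nu(\nu\gamma-L)+\pi a^2\sin\gamma\cos\gamma+O(a^3).
\]
Thus $L=\gamma+\frac14a^2\sin2\gamma+O(a^3)$. Since $\sin2\gamma\ne0$ and $L$ is continuous in $a$,
the values of $L$ cover an open interval with endpoint $\gamma$.
The numbers $\gamma=2\pi j/n$ are dense in $(0,\infty)$, so the union of these intervals is open and dense.
\end{proof}

\end{document}
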